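\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\TT}{\mathbb T}
\newcommand{\ep}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Extension of rough Euler flows in any dimension]{An extension theorem for rough solutions of the incompressible Euler equations in any dimension, with optimal energy}
\author{Claude}
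\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Omega\subset\RR^n$, $n\geq2$, be a bounded Lipschitz open set. We show that a Lipschitz solution of the incompressible Euler equations on $\Omega\times[0,T]$ is the restriction of a weak solution on $\RR^n\times[0,T]$ that has compact support and lies in $C^\beta$ for all $\beta<1/3$ at once, provided that two necessary flux conditions hold. Solutions of class $C^\sigma$ extend as well, with every exponent below $\sigma/(2+\sigma)$. The energy can be prescribed above a threshold that no bounded extension can beat. This improves the theorem of Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas, which concerns smooth solutions in three dimensions. The proof rests on a convex integration scheme that reaches the Onsager exponent with perturbations built from differential and algebraic operations only. As an application we obtain planar flows of class $C^\beta$, $\beta<1/3$, with compact support in space and time.
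\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The incompressible Euler equations
\begin{equation}\label{euler}
\partial_tv+\Div(v\otimes v)+\nabla p=0,\qquad \Div v=0
\end{equation}
are rigid or flexible according to the regularity of the velocity $v$. As Onsager predicted~\cite{Ons}, the energy is conserved when $v$ is H\"older continuous with exponent above $1/3$~\cite{CET}. The convex integration method that De Lellis and Sz\'ekelyhidi~\cite{DLS1,DLS2} developed from the work of Nash~\cite{Nash} led to the converse on $\TT^3$. It was proved by Isett~\cite{I1}, and then refined to prescribe the energy~\cite{BDSV,DT} and to obtain one solution with all exponents below $1/3$~\cite{I3}. The case of $\TT^2$ required other ideas and was settled by Giri and Radu~\cite{GR}. The recent work of Giardi and Sz\'ekelyhidi on ideal magnetohydrodynamics~\cite{GS} gives another approach to it.

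Less is known when the flow may only be modified in a given region of space, because the pressure is nonlocal. Isett and Oh~\cite{IO} constructed localized solutions in $\RR^3$ with exponents below $1/5$. The closest result to ours is the extension theorem of Enciso, Pe\~nafiel-Tom\'as and Peralta-Salas~\cite[Theorem 1.1]{EPP}. It states that a smooth solution on a smooth bounded region of $\RR^3$ which satisfies certain flux conditions extends, for each fixed $\beta<1/3$, to a compactly supported weak solution of class $C^\beta$, with any sufficiently large smooth energy profile.

\subsection{Main result}

We remove from that theorem the restriction on the dimension, the smoothness of the data and the largeness of the energy.

Throughout, $n\geq2$, $T>0$ and $Q:=\RR^n\times[0,T]$. H\"older spaces consist of bounded functions and refer to space and time jointly. For $0<\sigma\leq1$ we set
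\[
C^{\sigma-}:=\bigcap_{0<s<\sigma}C^s,\qquad \beta_\sigma:=\frac{\sigma}{2+\sigma}.
\]
Lipschitz functions belong to $C^{1-}$, and $\beta_1=1/3$. A \emph{weak solution} is a locally bounded pair $(v,p)$ that satisfies \eqref{euler} in the sense of distributions. An \emph{extension} of a weak solution on $\Omega\times(0,T)$ is a weak solution on $\RR^n\times(0,T)$ that agrees with it there. We say that it is \emph{supported in} $\Omega'$ if it vanishes for $x$ outside a compact subset of $\Omega'$.

\begin{theorem}\label{main}
Let $\Omega\subset\RR^n$ be a bounded open set with Lipschitz boundary, and let $(v_0,p_0)\in C^{\sigma-}(\overline\Omega\times[0,T])$ be a weak solution on $\Omega\times(0,T)$, where $0<\sigma\leq1$. It has an extension with
\[
v\in C^{\beta_\sigma-}(Q),\qquad p\in C^{2\beta_\sigma-}(Q)
\]
if and only if
\begin{equation}\label{compat}
\int_\Sigma v_0\cdot\nu=0,\qquad
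\frac{d}{dt}\int_\Sigma (a\cdot x)\,v_0\cdot\nu+\int_\Sigma\big[(a\cdot v_0)v_0+p_0a\big]\cdot\nu=0
\end{equation}
on $(0,T)$, for every $a\in\RR^n$ and every connected component $\Sigma$ of $\partial\Omega$. In this case, given an open set $\Omega'\supset\overline\Omega$, the following holds.
\begin{enumerate}[(i)]
\item There is a constant $e_0$ such that, for every $e\in C^{\sigma-}([0,T])$ with $e>e_0$, the extension can be chosen supported in $\Omega'$ and with
\[
\int_{\RR^n}|v(x,t)|^2\,dx=e(t)\qquad\text{for all }t\in[0,T].
\]
\item Suppose that some bounded measurable extension $(u,\pi)$ supported in $\Omega'$ satisfies $\int|u(x,t)|^2dx\leq e_1(t)$ for a.e.\ $t$, with $e_1\in C([0,T])$. Then the conclusion of (i) holds for every $e\in C^{\sigma-}([0,T])$ with $e>e_1$ on $[0,T]$.
\end{enumerate}
\end{theorem}

The conditions \eqref{compat} are those of~\cite{EPP}, and they always hold when $\partial\Omega$ is connected. A nonincreasing $e$ gives an admissible solution. The case $n=3$, $\sigma=1$ already strengthens~\cite[Theorem 1.1]{EPP}: Lipschitz data on a Lipschitz set suffice, and one extension has all exponents below $1/3$.

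\begin{remark}
By (ii), we may take as $e_0$ the infimum of $\norm{u}^2_{L^\infty_tL^2_x}$ over all bounded extensions supported in $\Omega'$. No smaller constant is possible. Thus the H\"older regularity of the extension costs no energy.
\end{remark}

\begin{remark}
The exponent $\beta_\sigma$ in (i) cannot be increased. A compactly supported solution can be regarded as a periodic one. If it is of class $C^\beta$, its energy is constant when $\beta>1/3$~\cite{CET} and of class $C^{2\beta/(1-\beta)}$ when $\beta<1/3$~\cite{I2}, and $2\beta_\sigma/(1-\beta_\sigma)=\sigma$. We do not know the best exponent for $\sigma<1$ when the energy is smooth or is left free. We make no claim about the local energy inequality.
\end{remark}

\subsection{Applications}

The method also gives localized versions of the flexible side of Onsager's conjecture.

\begin{corollary}\label{cor}
Let $n\geq2$.
\begin{enumerate}[(i)]
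\item Every nonempty open subset of $\RR^n\times\RR$ contains the compact support of a weak solution $(v,p)$ with $0\neq v\in C^{1/3-}$.
\item For every nonempty bounded open set $U_0\subset\RR^n$ and every positive $e\in C^{\sigma-}([0,T])$, there is a weak solution with $v\in C^{\beta_\sigma-}(Q)$ and energy $e$ that vanishes for $x\notin U_0$.
\end{enumerate}
\end{corollary}

To our knowledge, no compactly supported construction reaching the exponent $1/3$ was available in the plane. Part (ii) should be compared with~\cite{IO}, for exponents below $1/5$ in $\RR^3$, and with~\cite{DT}, on $\TT^3$.

\subsection{Strategy of the proof}

We keep the two stages of~\cite{EPP}: the local solution is extended as a subsolution, which is then perturbed into a solution. Both stages are carried out differently, and no result of that paper is used. A \emph{subsolution} is a continuous triplet $(v,p,R)$, with $R$ a symmetric matrix, such that
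\begin{equation}\label{sub}
\partial_tv+\Div(v\otimes v+R)+\nabla p=0,\qquad\Div v=0 .
\end{equation}
We do not require the Reynolds stress $R$ to be trace-free.

\begin{theorem}\label{thmsub}
Let $\Omega$ and $(v_0,p_0)$ be as in Theorem~\ref{main}, and assume \eqref{compat}. Let $\Omega_1\supset\overline\Omega$ be a bounded open set with smooth boundary. There is a subsolution $(\bar v,\bar p,\bar R)\in C^{\sigma-}(Q)$ with $\bar R\geq0$ that equals $(v_0,p_0,0)$ for $x\in\overline\Omega$ and vanishes for $x\notin\Omega_1$. If $(u,\pi)$ and $e_1$ are as in Theorem~\ref{main}(ii) and $(u,\pi)$ is supported in $\Omega_1$, then for any $\eta>0$ we can also have
\[
\int_{\RR^n}(|\bar v|^2+\tr\bar R)\,dx<e_1+\eta\quad\text{on }[0,T].
\]
\end{theorem}

\begin{theorem}\label{thmci}
Let $U$ be a bounded, relatively open subset of $Q$, and let $(\bar v,\bar p,\bar R)\in C^{\sigma-}(Q)$ be a subsolution with $\bar R=0$ outside $U$. There is a weak solution with $v\in C^{\beta_\sigma-}(Q)$ and $p\in C^{2\beta_\sigma-}(Q)$ that equals $(\bar v,\bar p)$ outside $U$.

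Suppose in addition that $U=U_0\times[0,T]$ is nonempty, that $\bar R\geq0$, and that $e\in C^{\sigma-}([0,T])$ satisfies
\[
e(t)>\int_{U_0}(|\bar v|^2+\tr\bar R)\,dx\qquad\text{for all }t\in[0,T].
\]
Then the solution can be chosen with $\int_{U_0}|v|^2dx=e(t)$ for all $t\in[0,T]$.
\end{theorem}

Theorem~\ref{thmci} is the core of the paper. We cancel the stress with shear waves in several directions. In the plane they cannot avoid each other, so they must be switched on and off. As in~\cite{CL,GR,GS}, the error caused by the switching is removed with a small corrector that approximately solves the linearized equations. In those works the switching takes place in time. This is incompatible with compact support: if $u$ and $\pi$ are compactly supported, $\Div u=0$ and $\partial_tu+\nabla\pi=F(t)\Div A$, then $F\int A:\nabla^2\phi\,dx=0$ for every harmonic function $\phi$, which fails for a general $A$.

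We switch the waves along \emph{moving stripes}, which oscillate both in space and along trajectories. They are reminiscent of the cutoffs in~\cite[Section 5.2]{BDSV}, but here their oscillation is what allows the corrector to be computed by a finite WKB expansion. We also replace the flow map by a Taylor polynomial in the material derivative. As a result, the perturbation at a point depends only on finitely many derivatives of the data at that point.

These expansions use many material derivatives. Bounds of high order for them are propagated in~\cite{BMNV,GS}, and~\cite{GS} uses them to dispense with the Newton iteration of~\cite{GR}. We propagate all of them, in a Gevrey class, so the iterates are never mollified. Phases transported by the coarse flow go back to~\cite{I1,DS} and earlier work cited there, and the use of double potentials to conserve angular momentum goes back to~\cite{IO}.

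\subsection{Organization of the paper}

Section~\ref{Sext} contains the proof of Theorem~\ref{thmsub}. In Section~\ref{Sci} we state two propositions and deduce Theorem~\ref{thmci} from them. They are proved in Sections~\ref{Sit} and~\ref{Spert}. Theorem~\ref{main} and Corollary~\ref{cor} follow in Sections~\ref{Smain} and~\ref{Sapp}. The appendix proves the rules of calculus for our norms.

\section{Extension of subsolutions}\label{Sext}

Repeated tensor indices are summed, and $(\Div S)^i=\partial_kS^{ik}$. A triplet is a subsolution exactly when $v$ and $S:=v\otimes v+R+p\Id$ solve the linear system
\begin{equation}\label{lin}
\partial_tv+\Div S=0,\qquad\Div v=0 .
\end{equation}
Our task is therefore to extend solutions of \eqref{lin} with $S$ symmetric.

\subsection{Basic tools}

Given a $3$-tensor $Z$, let $\tilde Z$ be its symmetrization in the last two indices. The classical Belinfante--Rosenfeld formula
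\[
(\mathcal TZ)^{ik}:=\partial_l\big(\tilde Z^{ikl}+\tilde Z^{kil}-\tilde Z^{lik}\big)
\]
defines a symmetric matrix, and
\begin{equation}\label{T}
(\Div\mathcal TZ)^i=\partial_k\partial_lZ^{ikl}.
\end{equation}

Let $V$ be a bounded Lipschitz open set, and let $(v,S)\in C(\overline V\times[0,T])$ solve \eqref{lin} in $V$. For a smooth function $\chi(x)$, the divergence theorem with the test functions $\chi$, $(a\cdot x)\chi$ and $\chi a$ gives
\begin{gather}
\int_{\partial V}\chi\,v\cdot\nu=\int_Vv\cdot\nabla\chi,\label{green1}\\
\frac d{dt}\int_{\partial V}\chi\,(a\cdot x)\,v\cdot\nu+\int_{\partial V}\chi\,a\cdot S\nu
=\frac d{dt}\int_V(a\cdot x)\,v\cdot\nabla\chi+\int_Va\cdot S\nabla\chi .\label{green2}
\end{gather}

We write $B^s:=B^s_{\infty,\infty}$ for the Besov spaces, so that $B^s=C^s$ for $0<s<1$. Spaces on $\Omega$ are defined by restriction. We use two published results.
\begin{itemize}
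\item (Rychkov~\cite{Ry}.) A bounded Lipschitz domain $\Omega$ has a linear extension operator $\mathsf E$ that is bounded from $B^s(\Omega)$ to $B^s(\RR^n)$ for all $s\in\RR$.
\item (Costabel and McIntosh~\cite{CM}.) Let $V$ be a bounded domain that is star-shaped with respect to a ball, and let $\theta$ be a test function in that ball with integral~$1$. Bogovski\u{\i}'s operator $\mathcal B_V$ is a pseudodifferential operator with symbol locally in $S^{-1}_{1,0}$. If a distribution $f$ is supported in $\overline V$, so is $\mathcal B_Vf$, and $\Div\mathcal B_Vf=f-\langle f,1\rangle\theta$.
\end{itemize}
Using cutoffs, we apply the first result to each component of $\Omega$, and we arrange that the range of $\mathsf E$ consists of distributions supported in a fixed compact subset of~$\Omega_1$.

\subsection{The divergence equation}

The set $G:=\Omega_1\setminus\overline\Omega$ is bounded and Lipschitz. It has finitely many components $G_j$, whose closures are disjoint. Fix $\chi_j\in C_c^\infty(\RR^n)$ equal to $1$ near $\overline{G_j}$ and to $0$ near the closures of the other components. We call a scalar or vector distribution $f$ \emph{balanced} if it is supported in $\overline G$ and $\langle f,\chi_j\rangle=0$ for all $j$. An operator has \emph{order $-1$} if it maps $B^s(\RR^n)$ to $B^{s+1}(\RR^n)$ and $H^s(\RR^n)$ to $H^{s+1}(\RR^n)$ boundedly for all $s$.

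\begin{lemma}\label{div}
There are linear operators $\mathcal B$, $\mathcal B_{\rm sym}$ of order $-1$, and a continuous finite rank operator $\mathcal A$ from distributions to divergence-free fields in $C_c^\infty(G)$, with the following properties. If the scalar $f$ and the vector $F$ are balanced, then $\mathcal Bf$ and the symmetric matrix $\mathcal B_{\rm sym}F$ are supported in $\overline G$, and
\[
\Div\mathcal Bf=f,\qquad \mathcal AF+\Div\mathcal B_{\rm sym}F=F .
\]
\end{lemma}

\begin{proof}
Cover $\overline G$ with finitely many open sets $O_m$ such that $V_m:=O_m\cap G$ is star-shaped with respect to a ball, and let $\theta_m$ be the corresponding test functions. Take $\psi_m\in C_c^\infty(O_m)$ with $\sum\psi_m=1$ near $\overline G$, and $\theta^j\in C_c^\infty(G_j)$ with integral~$1$. If $V_m\subset G_j$, there is a field $y_m\in C_c^\infty(G_j)$ with $\Div y_m=\theta_m-\theta^j$, because $G_j$ is connected. The operator
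\[
\mathcal Bf:=\sum_m\big(\mathcal B_{V_m}(\psi_mf)+\langle f,\psi_m\rangle y_m\big),
\]
multiplied by a cutoff equal to $1$ near $\overline G$, has the stated properties.

Next, let
\[
\mathcal AF:=\tfrac12\sum_j\sum_{k<l}\big\langle F,\chi_j(x_ke_l-x_le_k)\big\rangle\,\big(\partial_l\theta^j\,e_k-\partial_k\theta^j\,e_l\big),
\]
where $e_k$ is the standard basis. Integration by parts shows that, on each $\overline{G_j}$, the distribution $F':=F-\mathcal AF$ annihilates the constant fields and the rotations $x_ke_l-x_le_k$. Put $M^{ik}:=(\mathcal BF'^i)^k$, so that $\Div M=F'$. Since $\langle M^{ik},\chi_j\rangle=-\langle F'^i,\chi_jx_k\rangle$, the entries of the skew part $M_{\rm skew}$ are balanced. Hence $Z^{ikl}:=(\mathcal BM^{ik}_{\rm skew})^l$ satisfies $\partial_lZ^{ikl}=M_{\rm skew}^{ik}$. By \eqref{T} we can take $\mathcal B_{\rm sym}F:=M-M_{\rm skew}+\mathcal TZ$.
\end{proof}

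\subsection{Proof of Theorem~\ref{thmsub}}

Let $S_0:=v_0\otimes v_0+p_0\Id$. The operator $P:=\mathsf E-\mathcal B\Div\mathsf E$ is bounded from $B^s(\Omega)$ to $B^s(\RR^n)$ for all $s$. The distribution $\Div\mathsf Ev_0$ is supported in $\overline G$. Each $\chi_j$ is identically $0$ or $1$ on each component of $\partial\Omega$, so \eqref{green1} and \eqref{compat} give
\[
\langle\Div\mathsf Ev_0,\chi_j\rangle=-\int_\Omega v_0\cdot\nabla\chi_j=0 .
\]
Thus $Pv_0$ is divergence-free, equals $v_0$ in $\Omega$ and vanishes outside $\Omega_1$.

Since $\partial_tv_0=-\Div S_0$, we have
\[
F:=\partial_tPv_0+\Div\mathsf ES_0=(\Div\mathsf E-P\Div)S_0 .
\]
This is a continuous function of time with values in $B^{s-1}$ for $0<s<\sigma$, and it is supported in $\overline G$. As $Pv_0$ is divergence-free, $\int\chi_j\,a\cdot Pv_0=-\int_\Omega(a\cdot x)\,v_0\cdot\nabla\chi_j$. Therefore
\[
\langle F,\chi_ja\rangle=-\frac d{dt}\int_\Omega(a\cdot x)\,v_0\cdot\nabla\chi_j-\int_\Omega a\cdot S_0\nabla\chi_j=0
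\]
by \eqref{green2} and \eqref{compat}. So $F(t)$ is balanced, and we may define
\[
v^*:=Pv_0-\int_0^t\mathcal AF\,dt',\qquad S^*:=\mathsf ES_0-\mathcal B_{\rm sym}F,\qquad p^*:=\mathsf Ep_0 .
\]
By Lemma~\ref{div}, $(v^*,S^*)$ solves \eqref{lin}.

The integral term is Lipschitz. The other terms are obtained from $v_0,S_0,p_0$ by time-independent operators that are bounded on $C^s$ for every $s\in(0,1)$. Such operators preserve the spacetime class $C^{\sigma-}$, because
\[
\norm{f(t)-f(t')}_{C^{s'}}\leq C\norm f_{C^s}|t-t'|^{s-s'}\qquad(0<s'<s<1).
\]
Hence $R^*:=S^*-v^*\otimes v^*-p^*\Id$ is of class $C^{\sigma-}$, and it vanishes for $x\notin G$.

For a symmetric matrix $R$, let $m(R)$ be the least $m\geq0$ with $R+m\Id\geq0$. This is a Lipschitz function of $R$, so
\begin{equation}\label{positive}
\big(v^*,\ p^*-m(R^*),\ R^*+m(R^*)\Id\big)
\end{equation}
is a subsolution with all the properties in the first part of the theorem.

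To prove the energy bound, consider the bounded functions
\[
z:=u-v^*,\qquad Y:=u\otimes u+\pi\Id-S^*,\qquad \varpi:=\pi-p^* .
\]
They vanish a.e.\ outside $G$, and $(z,Y)$ solves \eqref{lin}. Fix a smooth probability density $\varrho$ supported in $(-1,1)$. For small $\tau>0$ put $\alpha:=1-2\tau/T$ and
\[
f^\tau(t):=\int f(\tau+\alpha t+\tau t')\varrho(t')\,dt',\qquad t\in[0,T].
\]
Then $(z^\tau,\alpha Y^\tau)$ solves \eqref{lin}, and $z^\tau,Y^\tau,\varpi^\tau\in C^\infty([0,T],L^2(G))$.

Let $J_k:L^2(G)\to C_c^\infty(G)$ be given by a cutoff followed by a mollification, with $J_k\to\Id$ strongly. As $k\to\infty$,
\begin{align*}
z_k&:=J_kz^\tau-\mathcal B\Div J_kz^\tau\to z^\tau&&\text{in }C^1([0,T],L^2),\\
F_k&:=\partial_tz_k+\alpha\Div J_kY^\tau\to0&&\text{in }C([0,T],H^{-1}).
\end{align*}
The field $z_k$ is smooth, divergence-free and supported in $\overline G$, so $F_k(t)$ is balanced. Define
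\[
v':=v^*+z_k-\int_0^t\mathcal AF_k\,dt',\qquad S':=S^*+\alpha J_kY^\tau-\mathcal B_{\rm sym}F_k,\qquad p':=p^*+J_k\varpi^\tau .
\]
The pair $(v',S')$ solves \eqref{lin}, and $(v',S',p')$ differs from $(v^*,S^*,p^*)$ by smooth functions that vanish outside $G$.

Since $v^*,S^*,p^*$ are uniformly continuous, we can choose first $\tau$ and then $k$ so that $v'-u^\tau$ and $S'-p'\Id-(u\otimes u)^\tau$ are arbitrarily small in $C([0,T],L^2)$. Then $R':=S'-v'\otimes v'-p'\Id$ is arbitrarily close in $C([0,T],L^1)$ to $(u\otimes u)^\tau-u^\tau\otimes u^\tau$, which is nonnegative by Jensen's inequality. It follows that $\int m(R')\,dx$ is small and that
\[
\int(|v'|^2+\tr R')\,dx\leq e_1^\tau+o(1)\leq e_1+o(1),
\]
uniformly in time. We conclude by applying \eqref{positive} to $(v',p',R')$. \qed

\section{Proof of Theorem~\ref{thmci}}\label{Sci}

\subsection{Norms and the basic perturbation}

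A function $F$ is \emph{Gevrey} if $|\partial^\theta F|\leq C^{|\theta|+1}|\theta|!^2$ for all multi-indices $\theta$. This class contains bump functions and is stable under products and composition.

Given a smooth field $v$, write $D_v:=\partial_t+v\cdot\nabla$. For $\lambda,\mu>0$, the \emph{letters} are the operators $\lambda^{-1}\partial_1,\dots,\lambda^{-1}\partial_n,\mu^{-1}D_v$. We define
\[
\norm f_{v,\lambda,\mu}:=\sup_{k\geq0}\ \sup_{X_1,\dots,X_k\text{ letters}}\frac{\norm{X_1\cdots X_kf}_\infty}{k!^2},
\]
taking the maximum over the components of a tensor. We write $f=O_{\lambda,\mu}(\alpha)$, \emph{relative to $v$}, if
\begin{equation}\label{O}
|X_1\cdots X_kf|\leq C^{k+1}k!^2\,\alpha
\end{equation}
for all $k\geq0$ and all letters. Here $C\geq1$ is a constant whose dependence will be specified. This property persists when $\lambda$ or $\mu$ increases. The next lemma is proved in the appendix. Except for (f), it holds on any subset of spacetime.

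\begin{lemma}\label{calc}
Write $O=O_{\lambda,\mu}$, relative to $v$. In each statement the new constant depends only on the given constants and the dimensions.
\begin{enumerate}[(a)]
\item If $f=O(\alpha)$ and $g=O(\alpha')$, then $fg=O(\alpha\alpha')$.
\item If $f=O(\alpha)$, then $\nabla f=O(\lambda\alpha)$ and $D_vf=O(\mu\alpha)$.
\item If $Xg=O(1)$ for every letter $X$, and $F$ is Gevrey on the range of $g$, then $F(g)=O(1)$.
\item If $w=O(\mu/\lambda)$ and $f=O(\alpha)$, then $f=O(\alpha)$ relative to $v+w$.
\item Suppose that $v=O(1)$ and $\min(\lambda,\mu)\geq\ell^{-1}$. If $|\partial_{x,t}^\theta f|\leq C^{|\theta|+1}|\theta|!^2\ell^{-|\theta|}\alpha$ for all $\theta$, then $f=O(\alpha)$.
\item If $\Div v=0$ and $f=O(\alpha)$ vanishes for $x$ outside a bounded set $V$, then $\int f\,dx=O(|V|\alpha)$.
\item If \eqref{O} holds, $\lambda'\geq C^2\lambda$ and $\mu'\geq C^2\mu$, then $\norm f_{v,\lambda',\mu'}\leq\max(\norm f_\infty,\alpha)$.
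\end{enumerate}
\end{lemma}

The linearized Euler operator will be denoted by
\[
L_vw:=\partial_tw+\Div(v\otimes w+w\otimes v).
\]

\begin{proposition}\label{pert}
Let $\mathcal K$ be a compact set of positive definite matrices and let $0<\gamma\leq1/2$. Given $\lambda,\mu,\ep>0$, set
\[
r:=\ep\mu^2/\lambda^2,\qquad\lambda':=\ep^{-3/2}\lambda,\qquad\mu':=\ep^{-1}\mu .
\]
On $Q$, let $v$ be a smooth divergence-free field, let $a$ be a compactly supported function with values in $[0,1]$, and let $M$ take values in $\mathcal K$. Assume that, relative to $v$,
\begin{equation}\label{hyp}
\nabla v=O_{\lambda,\mu}(\mu),\qquad D_vv=O_{\lambda,\mu}(\mu^2/\lambda),\qquad a,M=O_{\lambda,\mu}(1).
\end{equation}
If $\ep$ is small enough, there are a divergence-free field $w$, functions $\pi,f$ and a symmetric matrix $E$, all smooth and supported in $\supp a$, such that
\begin{gather}
L_vw+\Div(w\otimes w)+\nabla\pi=\Div(ra^2M+E),\label{perteq}\\
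\int\big(|v+w|^2-|v|^2\big)\,dx=\int\big(ra^2\tr M+f\big)\,dx .\label{perten}
\end{gather}
They satisfy $\norm w_\infty\leq C_{\mathcal K}r^{1/2}$ and, relative to $v$,
\[
w=O_{\lambda',\mu'}(r^{1/2}),\qquad\pi=O_{\lambda',\mu'}(r),\qquad E,f=O_{\lambda',\mu'}(\ep^{1-\gamma/2}r).
\]
The constant $C_{\mathcal K}\geq1$ depends only on $n$ and $\mathcal K$. The threshold for $\ep$ and the implicit constants depend only on $n$, $\mathcal K$, $\gamma$ and the constants in \eqref{hyp}.
\end{proposition}

Thus one step multiplies the stress by almost $\ep$ and the frequency by $\ep^{-3/2}$, which is the scaling of $C^{1/3}$.

\subsection{The iterative process}

We describe the case with prescribed energy. For the first assertion of Theorem~\ref{thmci}, omit everything that involves $\tilde e$ or $\mathcal E_q$.

Let $\bar S:=\bar v\otimes\bar v+\bar R+\bar p\Id$ and $\tilde e:=e-\int_{U_0}|\bar v|^2dx$. Extend $\bar S$, $\bar p$ and $\tilde e$ to $t\in[-T,2T]$ by even reflection, and $\bar v$ by
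\[
\bar v(-t):=2\bar v(0)-\bar v(t),\qquad\bar v(T+t):=2\bar v(T)-\bar v(T-t).
\]
The system \eqref{lin} still holds. Let $\omega(\ell)$ be $\ell$ plus the modulus of continuity of $(\bar v,\bar S,\bar p,\tilde e)$. This function is continuous, increasing and subadditive, and $\omega(\ell)\leq C_s\ell^s$ for $\ell\leq1$ and $s<\sigma$.

The iteration uses positive parameters $\gamma_q\leq1/2$, $\ell_q\leq\min(1,T)$, $\ep_q,r_q,\lambda_q,\mu_q$, for $q\geq1$. We take $r_1:=2+\norm{\bar R}_\infty+\norm{\tilde e}_\infty$ and require
\begin{gather}
\ep_{q+1}\leq\ep_q\leq\tfrac1{16},\qquad r_{q+1}=\ep_q^{1-\gamma_q}r_q,\qquad\mu_q=(r_q/\ep_q)^{1/2}\lambda_q,\label{P1}\\
\omega(\ell_q)\leq\ep_qr_q,\qquad\ell_{q+1}\leq\ell_q/3,\label{P2}\\
\lambda_{q+1}\geq\ep_q^{-3/2-\gamma_q}\lambda_q,\qquad\min(\lambda_q,\mu_q)\geq\ell_{q+1}^{-1}.\label{P3}
\end{gather}
In particular, $r_{q+1}\leq r_q/4$.

Let $\bar v_q,\bar S_q,\bar p_q,\tilde e_q$ be the spacetime mollifications at scale $\ell_q$ with a fixed nonnegative Gevrey kernel supported in the unit ball. Put $\bar R_q:=\bar S_q-\bar v_q\otimes\bar v_q-\bar p_q\Id$. Then $(\bar v_q,\bar p_q,\bar R_q)$ is a smooth subsolution on $Q$. If $F$ is any of $\bar v,\bar p,\bar R,\tilde e$, then on $Q$
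\begin{equation}\label{moll}
|F_q-F|\leq C\omega(\ell_q),\qquad|\partial_{x,t}^\theta F_q|\leq C^{|\theta|}|\theta|!^2\ell_q^{-|\theta|}\omega(\ell_q)\quad(|\theta|\geq1).
\end{equation}

We construct smooth subsolutions $(v_q,p_q,R_q)$, beginning with $(\bar v_1,\bar p_1,\bar R_1)$. Write
\begin{gather*}
\norm\cdot_{(q)}:=\norm\cdot_{v_q,\lambda_q,\mu_q},\qquad U(\ell):=\{z\in Q:\dist(z,Q\setminus U)\geq\ell\},\\
\mathcal E_q:=\tilde e_q-\int\big(|v_q|^2-|\bar v_q|^2\big)\,dx .
\end{gather*}
The inductive hypotheses are
\begin{gather}
(v_q,p_q,R_q)=(\bar v_q,\bar p_q,\bar R_q)\quad\text{outside }U(\ell_q),\label{H1}\\
\norm{v_q-\bar v_q}_\infty\leq C_0\sum_{j<q}r_j^{1/2},\qquad\norm{v_q}_{(q)}\leq C_1:=1+3\norm{\bar v}_\infty+2C_0r_1^{1/2},\label{H2}\\
\norm{\nabla v_q}_{(q)}\leq\mu_q,\qquad\norm{D_{v_q}v_q}_{(q)}\leq\mu_q^2/\lambda_q,\qquad\norm{R_q}_{(q)}\leq r_q,\label{H3}\\
\norm{\mathcal E_1}_{(1)}\leq r_1,\qquad\norm{\mathcal E_q-Ar_q}_{(q)}\leq r_q\quad(q\geq2).\label{H4}
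\end{gather}
By \emph{the data} we mean $n,T,U,e,(\bar v,\bar p,\bar R)$ and the mollifier.

\begin{proposition}\label{iter}
There are constants $A,C_0$ and, for each $\gamma\in(0,1/2]$, a number $\ep_*(\gamma)>0$, depending only on the data, with the following property. Assume \eqref{P1}--\eqref{P3} and $\ep_q\leq\ep_*(\gamma_q)$. Let $(v_q,p_q,R_q)$ be a smooth subsolution that satisfies \eqref{H1}--\eqref{H4} and equals $(\bar v_1,\bar p_1,\bar R_1)$ if $q=1$. Then there is a smooth subsolution that satisfies these hypotheses at level $q+1$. The increments
\[
w_q:=(v_{q+1}-\bar v_{q+1})-(v_q-\bar v_q),\qquad\pi_q:=(p_{q+1}-\bar p_{q+1})-(p_q-\bar p_q)
\]
are supported in $U$ and obey
\begin{equation}\label{incr}
\norm{w_q}_{(q+1)}\leq C_0r_q^{1/2},\qquad\norm{\pi_q}_{(q+1)}\leq\ep_q^{-\gamma_q}r_q .
\end{equation}
\end{proposition}

\subsection{Choice of the parameters and convergence}

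Take $\ep_1\leq\min(\ep_*(1/2),1/16)$ and $\ep_q:=\ep_1/q$. Let $1/\gamma_q$ be the largest integer $k\in[2,q+1]$ with $\ep_q\leq\ep_*(1/k)$. Then $\gamma_q\to0$. Define $r_q$ by \eqref{P1}, and let $\ell_q$ be the largest values allowed by \eqref{P2} and $\ell_q\leq\min(1,T)$.

We check the hypotheses at $q=1$. If $\ep_1$ is small, \eqref{moll} gives $\norm{R_1}_\infty,\norm{\mathcal E_1}_\infty\leq r_1$. It also shows that $v_1,R_1,\mathcal E_1$ are $O_{1/\ell_1,1/\ell_1}(1)$ relative to the zero field. By Lemma~\ref{calc}(d) the same holds relative to $v_1$. Parts (b) and (g) then give \eqref{H2}--\eqref{H4} for all large $\lambda_1$. Fix such a $\lambda_1$, with $\min(\lambda_1,\mu_1)\geq\ell_2^{-1}$, and let the later $\lambda_q$ be the smallest values allowed by \eqref{P3}. Proposition~\ref{iter} now produces the whole sequence.

Since $r_q\leq4^{1-q}r_1$, we have $\ep_q=r_q^{o(1)}$ and $r_{q+1}=r_q^{1+o(1)}$. Fix $\eta>0$. The bound on $\omega$ and induction give $\ell_q\geq c_\eta r_q^{1/\sigma+\eta}$. We claim that
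\begin{equation}\label{freq}
\lambda_q\leq C_\eta\,r_q^{-1/(2\beta_\sigma)-\eta},\qquad\text{where}\quad\frac1{2\beta_\sigma}=\frac12+\frac1\sigma\geq\frac32 .
\end{equation}
Indeed, the second condition in \eqref{P3} reads $\lambda_q\geq\ell_{q+1}^{-1}\max(1,(\ep_q/r_q)^{1/2})$, and this lower bound obeys \eqref{freq}. The first one reads $\lambda_{q+1}/\lambda_q\geq(r_q/r_{q+1})^{(3/2+\gamma_q)/(1-\gamma_q)}$. The exponent tends to $3/2$, so this condition preserves \eqref{freq} for large $q$.

The fields $v_q$ are uniformly bounded and $\mu_q\leq C\lambda_q$. Hence $|\nabla_{x,t}F|\leq C\lambda_q\norm F_{(q)}$ for any $F$. Interpolation, \eqref{incr} and \eqref{freq} give, for $\beta<\beta_\sigma$,
\[
\norm{w_q}_{C^\beta}\leq Cr_q^{1/2}\lambda_{q+1}^\beta\leq r_q^{(1-\beta/\beta_\sigma)/2-o(1)},\qquad\norm{\pi_q}_{C^{2\beta}}\leq r_q^{1-\beta/\beta_\sigma-o(1)} .
\]
Both series converge. As $2\beta_\sigma<\sigma$, the functions
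\[
v:=\bar v+\sum_qw_q,\qquad p:=\bar p+\sum_q\pi_q
\]
have the claimed regularity, and they equal $(\bar v,\bar p)$ outside $U$. Since $(v_q,p_q,R_q)\to(v,p,0)$ uniformly, $(v,p)$ is a weak solution. Finally, $\mathcal E_q$ tends both to $0$ and to $e-\int_{U_0}|v|^2dx$. \qed

\section{Proof of Proposition~\ref{iter}}\label{Sit}

We drop the index $q$ from $\ep,\gamma,r,\lambda,\mu$ and write $O=O_{\lambda,\mu}$. Implicit constants may depend on the data and on $\gamma$, but not on $q$ or on the other parameters. We take $\ep$ small in terms of these constants.

\subsection{Preparing the subsolution}

We first change the background from level $q$ to level $q+1$. Put $z:=v_q-\bar v_q$, $y:=\bar v_{q+1}-\bar v_q$ and
\[
\hat v:=v_q+y,\qquad\hat p:=p_q+\bar p_{q+1}-\bar p_q,\qquad\hat R:=R_q+\bar R_{q+1}-\bar R_q-z\otimes y-y\otimes z .
\]
This triplet is a subsolution, and it equals $(\bar v_{q+1},\bar p_{q+1},\bar R_{q+1})$ outside $U(\ell_q)$. Its energy gap is
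\[
\hat{\mathcal E}:=\tilde e_{q+1}-\int\big(|\hat v|^2-|\bar v_{q+1}|^2\big)\,dx=\mathcal E_q+\tilde e_{q+1}-\tilde e_q-2\int z\cdot y\,dx .
\]
By \eqref{P2}, \eqref{P3}, \eqref{moll}, \eqref{H2} and Lemma~\ref{calc}(e),(f), we have $z=O(1)$ and
\begin{equation}\label{hat}
y,\quad\hat R-R_q,\quad\hat{\mathcal E}-\mathcal E_q=O(\ep r)
\end{equation}
relative to $v_q$. Since $\ep r\leq Cr^{1/2}\leq C\mu/\lambda$, Lemma~\ref{calc}(d) shows that all our $O$ bounds also hold relative to $\hat v$, which is the reference field from now on. Moreover,
\[
\nabla\hat v=O(\mu),\qquad D_{\hat v}\hat v=D_{v_q}v_q+y\cdot\nabla v_q+D_{\hat v}y=O(\mu^2/\lambda).
\]

\subsection{The stress to be cancelled}

Mollifying an indicator function, we obtain a cutoff $a$ with values in $[0,1]$ that equals $1$ on $U(3\ell_{q+1})\supset U(\ell_q)$, is supported in $U(\ell_{q+1})$, and satisfies the hypothesis of Lemma~\ref{calc}(e) with $\ell=\ell_{q+1}$ and $\alpha=1$. Thus $a=O(1)$.

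When the energy is prescribed, we take $a$ independent of time. Since $\ell_{q+1}\leq\ep r_1$ is small, $|U_0|/2\leq\int a^2dx\leq|U_0|$. We define $\rho(t)$ by
\begin{equation}\label{rho}
\int a^2\tr(\rho\Id+\hat R)\,dx=\hat{\mathcal E}-Ar_{q+1}.
\end{equation}
When the energy is not prescribed, we set $\rho:=(2n+1)r$. In both cases
\[
M:=r^{-1}(\rho\Id+\hat R)=O(1).
\]

We claim that $M$ takes values in a compact set $\mathcal K$ of positive definite matrices that depends only on the data. By \eqref{H3} and \eqref{hat}, the entries of $\hat R$ are at most $2r$ in absolute value. This proves the claim if the energy is not prescribed. Otherwise there are two cases.
\begin{itemize}
\item If $q\geq2$, then $\hat{\mathcal E}-Ar_{q+1}\geq(A-3)r$. We fix $A:=3+n(2n+3)|U_0|$. Then \eqref{rho} gives $\rho\geq(2n+1)r$, so $M\geq\Id$.
\item If $q=1$, then $\hat R=\bar R_2$ and $\hat{\mathcal E}=\tilde e_2$ are within $C\ep$ of $\bar R\geq0$ and $\tilde e$. By hypothesis, $c:=\min_t(\tilde e-\int\tr\bar R\,dx)$ is positive. For small $\ep$, \eqref{rho} gives $\rho\geq c/(2n|U_0|)$, so $M\geq c\,(4n|U_0|r_1)^{-1}\Id$.
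\end{itemize}
The upper bound for $M$ follows from $|\hat{\mathcal E}|\leq(A+2)r$. This proves the claim. The set $\mathcal K$ does not depend on $C_0$, so we may fix $C_0:=C_{\mathcal K}$.

\subsection{The new subsolution}

Apply Proposition~\ref{pert} to $\hat v,a,M$ and set
\[
v_{q+1}:=\hat v+w,\qquad p_{q+1}:=\hat p+\pi-a^2\rho,\qquad R_{q+1}:=(1-a^2)\hat R-E .
\]
By \eqref{perteq} this is a subsolution. It satisfies \eqref{H1} at level $q+1$, and $w_q=w$, $\pi_q=\pi-a^2\rho$. By \eqref{perten} and \eqref{rho},
\[
\mathcal E_{q+1}=Ar_{q+1}-\int f\,dx .
\]
On the support of $1-a^2$ the distance to $Q\setminus U$ is at most $3\ell_{q+1}$, so $|\bar R|\leq C\omega(\ell_{q+1})$ there. By \eqref{moll} and \eqref{P2},
\[
(1-a^2)\hat R=(1-a^2)\bar R_{q+1}=O(\omega(\ell_{q+1}))=O(\ep r_{q+1}).
\]

Let $O':=O_{\lambda',\mu'}$. Note that $\mu'/\lambda'=r^{1/2}$ and $\mu'^2/\lambda'=\ep^{-1/2}\mu^2/\lambda$. Since $w=O'(\mu'/\lambda')$, Lemma~\ref{calc}(d) lets us read all $O'$ bounds relative to $v_{q+1}$. We obtain
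\begin{gather*}
R_{q+1},\ \ \mathcal E_{q+1}-Ar_{q+1}=O'(\ep^{\gamma/2}r_{q+1}),\qquad\pi_q=O'(r),\\
v_{q+1}=O'(1),\qquad\nabla v_{q+1}=O'(\mu'),\\
D_{v_{q+1}}v_{q+1}=D_{\hat v}\hat v+w\cdot\nabla\hat v+D_{\hat v}w+w\cdot\nabla w=O'(\mu'^2/\lambda').
\end{gather*}
By \eqref{P1} and \eqref{P3},
\[
\lambda_{q+1}\geq\ep^{-\gamma}\lambda',\qquad\mu_{q+1}/\lambda_{q+1}\geq\ep^{-\gamma/2}\mu'/\lambda' .
\]
For small $\ep$, Lemma~\ref{calc}(g) and these spare powers of $\ep$ absorb all the implicit constants. This gives \eqref{H3} and \eqref{H4} at level $q+1$, and the bound for $\pi_q$ in \eqref{incr}. The bound $\norm w_\infty\leq C_0r^{1/2}$ gives the first part of \eqref{H2}, and hence $\norm{v_{q+1}}_\infty\leq C_1$. A last application of Lemma~\ref{calc}(g) gives the second part of \eqref{H2} and the bound for $w_q$. \qed

\section{The perturbation step}\label{Spert}

We now prove Proposition~\ref{pert}. Replacing $v(x,t)$ by $(\lambda/\mu)\,v(x/\lambda,t/\mu)$, we may assume that $\lambda=\mu=1$ and $r=\ep$. The length of the time interval plays no role. Let $D:=D_v$ and
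\[
\Gamma:=\ep^{-\gamma/6},\qquad K:=\Gamma^3=\ep^{-\gamma/2},\qquad\Lambda:=\ep^{-3/2},\qquad N:=\lceil12/\gamma\rceil .
\]
Then $\Gamma^{-N}\leq\ep^2$, $\ep K^2\leq1$ and $K/\Lambda\leq\ep$. We abbreviate $O_\kappa:=O_{\kappa,\kappa}$ and $O_*:=O_{\Lambda,1/\ep}$, always relative to $v$, and we note that $O_K$ bounds imply $O_*$ bounds. Parts (a)--(c) of Lemma~\ref{calc} will be used without further mention, each a number of times bounded in terms of $n$, $\mathcal K$ and $N$.

\subsection{Potentials}

A \emph{potential} is a tensor $Z^{ikl}$, symmetric in $k,l$, such that $Z^{ikl}y_iy_ky_l=0$ for all $y\in\RR^n$. The field
\[
(\mathcal WZ)^i:=\partial_k\partial_lZ^{ikl}
\]
is then divergence-free. On such fields the linearized Euler operator has an exact local antidivergence.

\begin{lemma}\label{anti}
Let $v$ be divergence-free and let $Z$ be a potential. Then $L_v\mathcal WZ=\Div\mathscr R_vZ$, where $\mathscr R_vZ:=\mathcal T(D_vZ+H)+H'$ is symmetric and
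\[
H^{ikm}:=-2\big(\partial_lv^m\,Z^{ikl}+\partial_lv^i\,Z^{mkl}\big),\qquad H'^{\,im}:=\partial_k\partial_lv^m\,Z^{ikl}+\partial_k\partial_lv^i\,Z^{mkl}.
\]
\end{lemma}

\begin{proof}
Let $w=\mathcal WZ$. For any function $g$,
\[
gw^i=\partial_k\partial_l(gZ^{ikl})-2\partial_k(\partial_lg\,Z^{ikl})+\partial_k\partial_lg\,Z^{ikl}.
\]
Apply this to $v^mw^i$ and $v^iw^m$, and take $\partial_m$. The first terms on the right become $\partial_k\partial_l(v\cdot\nabla Z^{ikl})$ and $\partial_m\partial_k\partial_l(v^iZ^{mkl})=0$. Hence
\[
(L_vw)^i=\partial_k\partial_lD_vZ^{ikl}+\partial_k\partial_mH^{ikm}+\partial_mH'^{\,im},
\]
and \eqref{T} completes the proof.
\end{proof}

Let $\zeta\neq0$, let $W$ be a vector with $W\cdot\zeta=0$, and let $B$ be a symmetric matrix with $B\zeta=0$. Define
\begin{align*}
\mathbf Z(W,\zeta)^{ikl}&:=|\zeta|^{-4}\big(W^i\zeta^k\zeta^l-\tfrac12\zeta^i(W^k\zeta^l+W^l\zeta^k)\big),\\
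\mathbf C(B,\zeta)^{ikml}&:=|\zeta|^{-4}\big(B^{im}\zeta^k\zeta^l+B^{kl}\zeta^i\zeta^m-B^{il}\zeta^k\zeta^m-B^{km}\zeta^i\zeta^l\big).
\end{align*}
The first tensor is a potential. The second is skew in $m,l$ and invariant under the exchange of the pairs $(i,k)$ and $(m,l)$. For a tensor field $C$ with these two symmetries, the matrix
\[
(\mathscr LC)^{im}:=\partial_k\partial_lC^{ikml}
\]
is symmetric and divergence-free; compare~\cite{DLS1,EPP}. Direct substitution gives the symbols of $\mathcal W$, $\mathcal T$ and $\mathscr L$ on these tensors:
\begin{equation}\label{symbols}
\begin{gathered}
\mathbf Z^{ikl}\zeta_k\zeta_l=W^i,\qquad\mathbf C^{ikml}\zeta_k\zeta_l=B^{im},\\
\zeta_l\big(\mathbf Z^{ikl}+\mathbf Z^{kil}-\mathbf Z^{lik}\big)=|\zeta|^{-2}(W^i\zeta^k+W^k\zeta^i).
\end{gathered}
\end{equation}

\subsection{Approximate flows and the decomposition of the stress}

For $j\in\mathbb Z$ let $t_j:=j/\Gamma$. On the slab $|t-t_j|\leq2/\Gamma$ define
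\[
\Phi_j:=x+\sum_{k=1}^N\frac{(t_j-t)^k}{k!}D^{k-1}v .
\]
Since $Dx=v$, the sum for $D\Phi_j$ telescopes to $(t_j-t)^ND^Nv/N!$. By \eqref{hyp}, $D^Nv$ and all the matrices $\nabla D^{k-1}v$ are $O_1(1)$. Also $t_j-t=O_\Gamma(\Gamma^{-1})$. Therefore
\begin{equation}\label{Phi}
D\Phi_j=O_\Gamma(\ep^2),\qquad\nabla\Phi_j=\Id+O_\Gamma(\Gamma^{-1}),
\end{equation}
where $(\nabla\Phi_j)^{ik}=\partial_k\Phi_j^i$.

We use Nash's decomposition~\cite{Nash}: there are unit vectors $\xi_1,\dots,\xi_L$ and Gevrey functions $c_1,\dots,c_L$ such that
\[
M'=\sum_{d=1}^Lc_d(M')^2\,\xi_d\otimes\xi_d
\]
for all symmetric $M'$ in a compact neighborhood of $\mathcal K$. Indeed, each positive definite matrix has positive coordinates in some basis made of matrices $\xi\otimes\xi$. One takes the square roots of these coordinates nearby, and patches them with Gevrey functions whose squares add up to~$1$.

Fix a Gevrey function $\chi$ supported in $(-2/3,2/3)$ with $\sum_j\chi(s-j)^2=1$, and put
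\[
b_{jd}:=\ep^{1/2}a\,\chi(\Gamma t-j)\,c_d\big(\nabla\Phi_j\,M\,\nabla\Phi_j^t\big)\,(\nabla\Phi_j)^{-1}\xi_d .
\]
Choose unit vectors $k_d\perp\xi_d$. Then
\begin{equation}\label{b}
b_{jd}=O_\Gamma(\ep^{1/2}),\qquad\sum_{j,d}b_{jd}\otimes b_{jd}=\ep a^2M,\qquad b_{jd}\cdot\nabla(k_d\cdot\Phi_j)=0 .
\end{equation}

\subsection{Travelling waves}

The stripes will be level sets of $\varphi_j:=\Phi_j^1+t$. By \eqref{Phi},
\[
\nabla\varphi_j=e_1+O_\Gamma(\Gamma^{-1}),\qquad D\varphi_j=1+O_\Gamma(\ep^2).
\]
Their frequency is $\kappa_j:=\Gamma^2$ for even $j$, and $\kappa_j:=\Gamma^3$ for odd $j$.

\begin{definition}
A \emph{$j$-wave of size $\alpha$} is a sum of a bounded number of terms $F(\kappa_j\varphi_j)\,\mathsf A$. Here $F$ is a $1$-periodic Gevrey function with zero mean and Gevrey constant independent of $\ep$. The amplitude $\mathsf A=O_{\kappa_j/\Gamma}(\alpha)$ is supported in $\supp a\cap\{|t-t_j|<1/\Gamma\}$.
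\end{definition}

A $j$-wave of size $\alpha$ is $O_K(\alpha)$. Its derivatives by $\partial_k$ or $D$ are $j$-waves of size $\kappa_j\alpha$, and its product with an $O_\Gamma(1)$ function is a $j$-wave of size $\alpha$. A derivative that falls on the amplitude costs only $\kappa_j/\Gamma$. Iterating this gain yields the following lemma.

\begin{lemma}\label{wave}
Let $g$ be a $j$-wave of size $\alpha$.
\begin{enumerate}[(i)]
\item If $X$ is $D$ or $\partial_1$, then $g=X\psi+O_K(\alpha\ep^2)$, where $\psi$ is a $j$-wave of size $\alpha/\kappa_j$.
\item If $g$ is a symmetric matrix, then
\[
\Div g=L_v\mathcal WZ+\nabla\pi+\Div E .
\]
Here the potential $Z$ is a $j$-wave of size $\alpha/\kappa_j^2$, $\pi$ is a $j$-wave of size $\alpha$, and $E=O_K(\alpha\ep^2)$ is symmetric.
\end{enumerate}
The remainders are themselves $j$-waves, of size $\alpha\ep^2$.
\end{lemma}

\begin{proof}
Drop the index $j$. In each case it suffices to treat one term $F(\kappa\varphi)\mathsf A$, leaving as a remainder a $j$-wave of size $\alpha/\Gamma$. After $N$ repetitions the remainder has size $\alpha\Gamma^{-N}\leq\alpha\ep^2$. Let $F_1$ and $F_2$ be the first and second primitives of $F$ that are periodic with zero mean.

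For (i), the function $X\varphi$ is close to $1$, and
\[
F(\kappa\varphi)\mathsf A=X\Big(\frac{F_1(\kappa\varphi)\mathsf A}{\kappa\,X\varphi}\Big)-\frac{F_1(\kappa\varphi)}{\kappa}\,X\Big(\frac{\mathsf A}{X\varphi}\Big).
\]
The last term has size $\alpha/\Gamma$.

For (ii), we may symmetrize the amplitudes. Let $\zeta:=\nabla\varphi$ and
\[
c:=\frac{\zeta\cdot\mathsf A\zeta}{|\zeta|^2},\qquad W:=\mathsf A\zeta-c\zeta,\qquad B:=\mathsf A-c\Id-\frac{W\otimes\zeta+\zeta\otimes W}{|\zeta|^2}.
\]
Then $W\cdot\zeta=0$ and $B\zeta=0$. Define
\[
Z:=\frac{F_2(\kappa\varphi)}{\kappa^2D\varphi}\,\mathbf Z(W,\zeta),\qquad\pi:=F(\kappa\varphi)\,c,\qquad C:=\frac{F_2(\kappa\varphi)}{\kappa^2}\,\mathbf C(B,\zeta).
\]
Expand $\mathcal T(DZ)+\pi\Id+\mathscr LC$. By \eqref{symbols}, the terms in which $F_2$ is differentiated twice add up to $F(\kappa\varphi)\mathsf A$, together with $\pi\Id$. Every other term has the profile $F_1$ or $F_2$, and size at most $\alpha/\Gamma$. Since $\nabla v$ and $\nabla^2v$ are $O_1(1)$, the terms $\mathcal TH$ and $H'$ of $\mathscr R_vZ$ are $j$-waves of size $\alpha/\kappa$. Hence
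\[
F(\kappa\varphi)\mathsf A-\mathscr R_vZ-\pi\Id-\mathscr LC
\]
is a symmetric $j$-wave of size $\alpha/\Gamma$. Now take the divergence and use Lemma~\ref{anti}.
\end{proof}

\subsection{Moving stripes and the corrector}

We next multiply the fields $b_{jd}$ by masks that separate their supports. Fix $1$-periodic Gevrey functions $g_0,\dots,g_L$ as follows. The functions $g_1,\dots,g_L$ have disjoint supports and $\int_0^1g_d^2=1$. The function $g_0$ takes values in $[0,1]$, equals $1$ on those supports and is not identically~$1$. The polynomial
\[
P(s):=\int_0^1(1-sg_0)^2
\]
is positive on $[0,1]$, and $P(0)=1$.

Let $\eta$ be a Gevrey function with values in $[0,1]$, supported in $(-1,1)$ and equal to $1$ on $[-2/3,2/3]$. Put $\eta_j:=\eta(\Gamma t-j)$. The slabs $|t-t_j|\leq1/\Gamma$ with $j$ even tile spacetime, and on each of them we define
\[
\vartheta:=P(\eta_j)^{-1/2}\big(1-\eta_j\,g_0(\kappa_j\varphi_j)\big).
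\]
This function equals $1$ near the faces of the slabs, so it is smooth, and $\vartheta=O_{\Gamma^2}(1)$. With $\langle\cdot\rangle$ denoting the mean over a period, we have on the same slab
\begin{equation}\label{theta}
\vartheta^2-1=\frac{\eta_j^2}{P(\eta_j)}\big(g_0^2-\langle g_0^2\rangle\big)(\kappa_j\varphi_j)-\frac{2\eta_j}{P(\eta_j)}\big(g_0-\langle g_0\rangle\big)(\kappa_j\varphi_j).
\end{equation}
For $1\leq d\leq L$ set
\[
W_{jd}:=\begin{cases}g_d(\kappa_j\varphi_j)\,b_{jd}&\text{if $j$ is even},\\ \vartheta\,g_d(\kappa_j\varphi_j)\,b_{jd}&\text{if $j$ is odd}.\end{cases}
\]
Then $W_{jd}=O_K(\ep^{1/2})$ and $|W_{jd}|\leq C\ep^{1/2}$, where the last constant depends only on $n$ and $\mathcal K$.

At each point at most one of these fields is nonzero. For equal $j$ this is due to the functions $g_d$, and for different $j$ of equal parity it is due to $\chi$. Finally, $\vartheta=0$ wherever some $W_{jd}$ with $j$ even is nonzero.

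By \eqref{b},
\begin{equation}\label{Theta}
\sum_{j,d}W_{jd}\otimes W_{jd}=\ep a^2M+\Theta,\qquad\Theta:=\sum_{j,d}\big(W_{jd}\otimes W_{jd}-b_{jd}\otimes b_{jd}\big).
\end{equation}
For even $j$ the summand is $(g_d^2-1)(\kappa_j\varphi_j)\,b_{jd}\otimes b_{jd}$, which is a $j$-wave of size $\ep$. For odd $j$ it is
\[
(g_d^2-1)(\kappa_j\varphi_j)\,\vartheta^2\,b_{jd}\otimes b_{jd}+(\vartheta^2-1)\,b_{jd}\otimes b_{jd}.
\]
The first term is a $j$-wave of size $\ep$, because its amplitude is $O_{\Gamma^2}(\ep)$ and $\kappa_j=\Gamma^3$. This is the reason for using two frequencies. By \eqref{theta}, the second term is the sum of a $(j-1)$-wave and a $(j+1)$-wave of size $\ep$.

Thus $\Theta=\sum_j\Theta_j$, where $\Theta_j$ is a symmetric $j$-wave of size $\ep$. Apply Lemma~\ref{wave}(ii) to each $-\Theta_j$. At any time at most two values of $j$ contribute. We obtain a corrector $u=\sum_ju_j$, where $u_j=\mathcal WZ_j$ is a $j$-wave of size $\ep$, such that
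\begin{equation}\label{corr}
L_vu+\nabla\pi+\Div\Theta=\Div E_1,\qquad u,\pi=O_K(\ep),\qquad E_1=O_K(\ep^3).
\end{equation}
The field $\tilde v:=v+u$ is divergence-free. Since $\ep K^2\leq1$,
\begin{equation}\label{vtilde}
\nabla\tilde v,\ \nabla^2\tilde v=O_K(1).
\end{equation}

\subsection{Definition of the perturbation}

The phases of the main perturbation must be transported by $\tilde v$ with an error $O(\ep^2)$. On the slab $|t-t_j|<1/\Gamma$ we have $u=u_{j-1}+u_j+u_{j+1}$. Apply Lemma~\ref{wave}(i) with $X=D$ to the three waves $u_{j'}\cdot\nabla\Phi_j$, $|j'-j|\leq1$. This gives a field $\Psi_j$ such that, on that slab,
\[
D\Psi_j=u\cdot\nabla\Phi_j+O_K(\ep^3),\qquad\nabla\Psi_j=O_K(\ep).
\]
For $J=(j,d)$ define $\phi_J:=k_d\cdot(\Phi_j-\Psi_j)$ and $\zeta_J:=\nabla\phi_J$. By \eqref{Phi}, $\zeta_J=O_K(1)$, $1/2\leq|\zeta_J|\leq2$ and $D\phi_J=O_K(\ep)$. Moreover,
\begin{equation}\label{phase}
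D_{\tilde v}\phi_J=k_d\cdot\big(D\Phi_j+(u\cdot\nabla\Phi_j-D\Psi_j)-u\cdot\nabla\Psi_j\big)=O_K(\ep^2).
\end{equation}
The letters of the class $O_*$ send $\Lambda\phi_J$ to the components of $\zeta_J$ and to $\ep\Lambda D\phi_J$. These are $O_*(1)$. Hence the sines and cosines of $\Lambda\phi_J$ and $2\Lambda\phi_J$ are $O_*(1)$.

By \eqref{b}, $W_J\cdot\zeta_J=-W_J\cdot\nabla(k_d\cdot\Psi_j)=O_K(\ep^{3/2})$. So the orthogonal projection $\tilde W_J$ of $W_J$ onto $\zeta_J^\perp$ satisfies
\begin{equation}\label{Wtilde}
\tilde W_J=W_J+O_K(\ep^{3/2}).
\end{equation}
We define
\[
Z_o:=-\sqrt2\,\Lambda^{-2}\sum_J\cos(\Lambda\phi_J)\,\mathbf Z(\tilde W_J,\zeta_J),\qquad w_o:=\mathcal WZ_o,\qquad w:=u+w_o .
\]
The field $w$ is divergence-free and supported in $\supp a$. By \eqref{symbols},
\begin{equation}\label{wo}
w_o=\sqrt2\sum_J\cos(\Lambda\phi_J)\,\tilde W_J+O_*(\ep^{1/2}K/\Lambda).
\end{equation}
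It follows that $w=O_*(\ep^{1/2})$. Also $|w|\leq\sqrt2\max_J|W_J|+C\ep$, which is at most $C_{\mathcal K}\ep^{1/2}$ for small $\ep$.

\subsection{The final Reynolds stress}

We begin with the quadratic term. The matrix
\[
Y:=-(2\Lambda)^{-2}\sum_J\mathscr L\Big(\cos(2\Lambda\phi_J)\,\mathbf C(\tilde W_J\otimes\tilde W_J,\zeta_J)\Big)
\]
is symmetric and divergence-free. By \eqref{symbols},
\[
Y=\sum_J\cos(2\Lambda\phi_J)\,\tilde W_J\otimes\tilde W_J+O_*(\ep K/\Lambda).
\]
There are no cross terms in the square of the sum in \eqref{wo}, and $2\cos^2s=1+\cos2s$. Using \eqref{Wtilde}, \eqref{Theta} and $K/\Lambda\leq\ep$, we find
\begin{equation}\label{quad}
w_o\otimes w_o=\ep a^2M+\Theta+Y+E_2,\qquad E_2=O_*(\ep^2).
\end{equation}

For the linear term, Lemma~\ref{anti} gives $L_{\tilde v}w_o=\Div\mathscr R_{\tilde v}Z_o$. We have $Z_o=O_*(\ep^{1/2}\Lambda^{-2})$. When $D_{\tilde v}=D+u\cdot\nabla$ falls on the amplitude of $Z_o$ it costs $K$. When it falls on the cosine it costs $\Lambda\ep^2\leq1$, by \eqref{phase}. Hence $D_{\tilde v}Z_o=O_*(K\ep^{1/2}\Lambda^{-2})$. The operator $\mathcal T$ costs $\Lambda$, so by \eqref{vtilde}
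\[
\mathscr R_{\tilde v}Z_o=O_*(K\ep^{1/2}\Lambda^{-1})=O_*(K\ep^2).
\]

Now
\[
L_vw+\Div(w\otimes w)=L_vu+\Div(u\otimes u)+L_{\tilde v}w_o+\Div(w_o\otimes w_o).
\]
By \eqref{corr} and \eqref{quad}, equation \eqref{perteq} holds with
\[
E:=E_1+u\otimes u+\mathscr R_{\tilde v}Z_o+E_2=O_*(K\ep^2)=O_*(\ep^{2-\gamma/2}).
\]
This is the required bound. All the terms are symmetric and supported in $\supp a$.

\subsection{The new energy}

By \eqref{quad},
\[
|v+w|^2-|v|^2-\ep a^2\tr M=2v\cdot u+\tr\Theta+2\tilde v\cdot w_o+\tr Y+|u|^2+\tr E_2 .
\]
The last two terms are $O_*(\ep^2)$, and $\int\tr Y\,dx=0$. Integrating by parts twice, we may replace $\tilde v\cdot w_o$ under the integral by $\partial_k\partial_l\tilde v^i\,Z_o^{ikl}=O_*(\ep^{1/2}\Lambda^{-2})$. Likewise, we may replace $v\cdot u$ by $\sum_j\partial_k\partial_lv^i\,Z_j^{ikl}$. This sum and $\tr\Theta$ are sums of waves of size $\ep$. By Lemma~\ref{wave}(i) with $X=\partial_1$, they have the same integrals as functions that are $O_K(\ep^3)$ and supported in $\supp a$. Adding up, we obtain \eqref{perten} with $f=O_*(\ep^2)$. This proves Proposition~\ref{pert}. \qed

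\section{Proof of Theorem~\ref{main}}\label{Smain}

Suppose that a continuous extension exists. By the Jordan--Brouwer theorem, each component $\Sigma$ of $\partial\Omega$ is the boundary of a bounded Lipschitz domain $V$. The identities \eqref{green1} and \eqref{green2} on $V$, with $\chi=1$, are the conditions \eqref{compat}. When $\partial\Omega$ is connected, the same identities on $V=\Omega$ show that \eqref{compat} holds for every local solution.

Conversely, assume \eqref{compat}. Choose a bounded open set $\Omega_1$ with smooth boundary such that $\overline\Omega\subset\Omega_1\Subset\Omega'$. In case (ii), choose it so that $(u,\pi)$ is supported in $\Omega_1$. Let $(\bar v,\bar p,\bar R)$ be given by Theorem~\ref{thmsub}. In case (i), set
\[
e_0:=\max_t\int(|\bar v|^2+\tr\bar R)\,dx .
\]
In case (ii), take $\eta:=\min_t(e-e_1)$. In both cases $e>\int(|\bar v|^2+\tr\bar R)\,dx$ on $[0,T]$.

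Apply Theorem~\ref{thmci} with $U_0:=\Omega_1\setminus\overline\Omega$ and the profile $e-\int_\Omega|v_0|^2dx$, which is of class $C^{\sigma-}$. The resulting solution equals $(v_0,p_0)$ for $x\in\overline\Omega$, vanishes for $x\notin\Omega_1$, and has energy $e$. \qed

\section{Compactly supported flows}\label{Sapp}

\begin{proof}[Proof of Corollary~\ref{cor}]
Part (ii) is Theorem~\ref{thmci} for the zero subsolution.

For (i), we may assume after a translation in time that the open set contains the closure of a ball $B\Subset\RR^n\times(0,T)$. Let $B'\subset B$ be a closed ball. Take $\psi\in C_c^\infty(B)$ equal to $x_2^2/2$ near $B'$, and set
\[
Z:=\psi\,\mathbf Z(e_1,e_2),\qquad\bar v:=\mathcal WZ,\qquad\bar S:=-\mathcal T\partial_tZ+\mathscr L\big(\psi\,\mathbf C(e_1\otimes e_1,e_2)\big),
\]
where $e_1,e_2$ are the first two basis vectors. This pair solves \eqref{lin}. By \eqref{symbols}, $\bar v=e_1$ and $\bar S=e_1\otimes e_1$ on $B'$. Thus $(\bar v,0,\bar S-\bar v\otimes\bar v)$ is a smooth subsolution whose stress vanishes outside $U:=B\setminus B'$. Theorem~\ref{thmci} with $\sigma=1$ gives a solution that vanishes outside $B$ and whose velocity is $e_1$ on $B'$. We extend it by zero to all times.
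\end{proof}

\appendix

\section{Gevrey norms along the flow}

\begin{proof}[Proof of Lemma~\ref{calc}]
Let $X=X_1\cdots X_k$ be a word in the letters. For $B\subset\{1,\dots,k\}$, let $X_B$ be the subword with indices in $B$, in the same order. The letters are derivations, so the Leibniz and chain rules hold in terms of subwords, and no commutators appear. We use repeatedly that $\sum x_i^2\leq(\sum x_i)^2$ for $x_i\geq0$.

(a) We have $X(fg)=\sum_BX_Bf\,X_{B^c}g$, and
\[
\sum_B|B|!\,(k-|B|)!=(k+1)!\leq2^kk! .
\]
So $|X(fg)|\leq C^{k+2}4^kk!^2\alpha\alpha'$.

(b) This follows from $(k+1)!^2\leq4^kk!^2$.

(c) For nonempty $B$, the hypothesis gives $|X_Bg|\leq C^{|B|}|B|!^2$. For $k\geq1$ the chain rule reads
\[
XF(g)=\sum F^{(m)}(g)[X_{B_1}g,\dots,X_{B_m}g],
\]
where the sum runs over the partitions $\{B_1,\dots,B_m\}$ of $\{1,\dots,k\}$. Each term is at most $C^{k+1}(m!\prod_i|B_i|!)^2$, with a larger $C$. The sum of $m!\prod_i|B_i|!$ counts the ways of ordering $k$ objects and cutting the list into nonempty pieces. It therefore equals $2^{k-1}k!$.

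(d) Each letter for $v+w$ is a sum of at most $n+1$ operators $cX'$. Here $X'$ is a letter for $v$, and $c$ is either $1$ or $\lambda w^i/\mu=O(1)$. A word of length $k$ applied to $f$ is thus a sum of at most $(n+1)^k$ expressions $c_1X_1(c_2X_2(\cdots c_kX_kf))$. Expanding one of them assigns each letter to one of the $k+1$ factors $c_1,\dots,c_k,f$. If these factors receive $k_1,\dots,k_{k+1}$ letters, the term is at most $C^{2k+1}\alpha\prod_ik_i!^2$. The sum of $\prod_ik_i!$ over all assignments is $k!\binom{2k}{k}\leq4^kk!$.

(e) Write $f=\alpha F(g)$ with $g=(x,t)/\ell$, so that $F$ is Gevrey. The letters send $g$ to $(\lambda\ell)^{-1}(e_i,0)$ and to $(\mu\ell)^{-1}(v,1)$, which are $O(1)$. Now apply (c).

(f) Spatial letters annihilate functions of time, and $\frac{d^k}{dt^k}\int f\,dx=\int D_v^kf\,dx$ because $\Div v=0$.

(g) A word of length $k\geq1$ in the new letters, applied to $f$, is at most $C^{-2k}C^{k+1}k!^2\alpha\leq k!^2\alpha$.
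\end{proof}

\begin{thebibliography}{99}

\bibitem{BDSV} T. Buckmaster, C. De Lellis, L. Sz\'ekelyhidi Jr., V. Vicol, Onsager's conjecture for admissible weak solutions, Comm. Pure Appl. Math. 72 (2019), 229--274.

\bibitem{BMNV} T. Buckmaster, N. Masmoudi, M. Novack, V. Vicol, Non-conservative $H^{1/2-}$ weak solutions of the incompressible 3D Euler equations, arXiv:2101.09278.

\bibitem{CL} A. Cheskidov, X. Luo, Sharp nonuniqueness for the Navier--Stokes equations, Invent. Math. 229 (2022), 987--1054.

\bibitem{CET} P. Constantin, W. E, E. S. Titi, Onsager's conjecture on the energy conservation for solutions of Euler's equation, Comm. Math. Phys. 165 (1994), 207--209.

\bibitem{CM} M. Costabel, A. McIntosh, On Bogovski\u{\i} and regularized Poincar\'e integral operators for de Rham complexes on Lipschitz domains, Math. Z. 265 (2010), 297--320.

\bibitem{DS} S. Daneri, L. Sz\'ekelyhidi Jr., Non-uniqueness and h-principle for H\"older-continuous weak solutions of the Euler equations, Arch. Ration. Mech. Anal. 224 (2017), 471--514.

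\bibitem{DLS1} C. De Lellis, L. Sz\'ekelyhidi Jr., The Euler equations as a differential inclusion, Ann. of Math. 170 (2009), 1417--1436.

\bibitem{DLS2} C. De Lellis, L. Sz\'ekelyhidi Jr., Dissipative continuous Euler flows, Invent. Math. 193 (2013), 377--407.

\bibitem{DT} L. De Rosa, R. Tione, Sharp energy regularity and typicality results for H\"older solutions of incompressible Euler equations, arXiv:1908.03529.

\bibitem{EPP} A. Enciso, J. Pe\~nafiel-Tom\'as, D. Peralta-Salas, An extension theorem for weak solutions of the 3d incompressible Euler equations and applications to singular flows, arXiv:2404.08115.

\bibitem{GS} M. Giardi, L. Sz\'ekelyhidi Jr., Onsager's conjecture for ideal magnetohydrodynamics, arXiv:2609.19506.

\bibitem{GR} V. Giri, R.-O. Radu, The Onsager conjecture in 2D: a Newton--Nash iteration, Invent. Math. 238 (2024), 691--768.

\bibitem{I1} P. Isett, A proof of Onsager's conjecture, Ann. of Math. 188 (2018), 871--963.

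\bibitem{I2} P. Isett, Regularity in time along the coarse scale flow for the incompressible Euler equations, Trans. Amer. Math. Soc. 376 (2023); arXiv:1307.0565.

\bibitem{I3} P. Isett, On the endpoint regularity in Onsager's conjecture, Anal. PDE 17 (2024).

\bibitem{IO} P. Isett, S.-J. Oh, On nonperiodic Euler flows with H\"older regularity, arXiv:1402.2305.

\bibitem{Nash} J. Nash, $C^1$ isometric imbeddings, Ann. of Math. 60 (1954), 383--396.

\bibitem{Ons} L. Onsager, Statistical hydrodynamics, Nuovo Cimento 6, Suppl. 2 (1949), 279--287.

\bibitem{Ry} V. S. Rychkov, On restrictions and extensions of the Besov and Triebel--Lizorkin spaces with respect to Lipschitz domains, J. London Math. Soc. 60 (1999), 237--257.

\end{thebibliography}

\end{document}
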